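# Formality of orbit configuration spaces of surfaces in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maassarani proved that the orbit configuration spaces of finite groups acting on punctured spheres are rationally formal. We determine exactly which orbit configuration spaces of finite orientation-preserving free actions are formal, in every genus and over every field. For punctured spheres we do this over every commutative ring. In particular, the configuration space of $n\ge4$ points in the plane is not formal over $\mathbb F_p$ for any prime $p$, and the first obstruction has arity exactly $p+1$. This settles the case of odd $p$, left open by Salvatore and by Cirici and Horel. The same obstruction decides formality in characteristic $p$ for all central hyperplane arrangements that are aspherical or lie in $\mathbb C^3$.

## 1. Introduction

Let $\bar\Sigma$ be a closed connected oriented surface of genus $g$, let $Z\subset\bar\Sigma$ be finite, and put $\Sigma=\bar\Sigma\setminus Z$. Let a finite group $G$ act freely on $\Sigma$ by orientation-preserving homeomorphisms. By the appendix of [M1], we may assume that $G$ acts holomorphically on a compact Riemann surface $\bar\Sigma$. For $n\ge1$ put
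$$X_n=X_n(\Sigma,G)=\{(z_1,\dots,z_n)\in\Sigma^n: Gz_i\ne Gz_j\text{ for }i\ne j\}.$$
For $G=1$ this is the ordered configuration space $C_n(\Sigma)$.

A space $X$ is *formal over* a commutative ring $R$ if $C^*(X;R)$ and $H^*(X;R)$ are connected by quasi-isomorphisms of associative dg $R$-algebras. Over a field of characteristic zero, this is equivalent to rational formality for the spaces considered here [Sh].

Over a field, $X$ is *$A_r$-formal* if its cochain algebra has a minimal $A_\infty$-model with $m_3=\dots=m_r=0$. A formal space is $A_r$-formal for all $r$.

### Previous results

* For $g=0$, Maassarani [M1] proved that $X_n$ is rationally formal. For $Z\neq\emptyset$ he also computed $H^*(X_n;R)$ for all subrings $R\subset\mathbb C$. It is a free module, generated as an algebra in degree one. In [M2] he proved, in every genus, that $X_n$ is a rational $K(\pi,1)$ unless $\Sigma=S^2$.
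* Salvatore [Sa] proved that $C_n(\mathbb C)$ is not formal over $\mathbb F_2$ for $n\ge4$. The case of odd primes is recorded as open in [CH, Example 8.15].
* Cirici–Horel [CH] and Drummond-Cole–Horel [DH] proved partial formality for arrangement complements. Their results show that $C_n(\mathbb C)$ is $A_p$-formal over $\mathbb F_p$.
* For odd $p$, Matei [Ma] found nonvanishing triple Massey products modulo $p$ on $X_3(\mathbb C^\times,\mu_p)$.
* The preprint [P, Example 1.3] shows that the pro-$p$ completion of a closed surface group of genus at least two is not $A_{2p}$-formal over $\mathbb F_p$. This corresponds to the case $n=1$, $Z=\emptyset$, $g\geq2$ below.
* In characteristic zero, the case $G=1$, $Z=\emptyset$ is classical [Be, Kr].

### New results

**Theorem A.** *Let $k$ be a field.*

1. *If $\operatorname{char}k>0$, then $X_n$ is formal over $k$ if and only if either $n\le\chi(\Sigma)+2$, or $n=1$ and $Z\ne\emptyset$.*
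2. *If $\operatorname{char}k=0$, then $X_n$ is formal over $k$ if and only if one of the following holds:*
   * *$g=0$;*
   * *$n=1$;*
   * *$n=2$, $Z=\emptyset$, and $g=1$ or $G=1$.*

In the main setting of [M1] we obtain more.

**Theorem B.** *Let $g=0$ and $Z\ne\emptyset$. If $n=1$ or $n+|Z|\le4$, then $X_n$ is formal over every commutative ring. In all other cases:*

1. *$X_n$ is formal over a commutative ring $R$ if and only if $R$ is a $\mathbb Q$-algebra.*
2. *Over a field of characteristic $p$, $X_n$ is not $A_{p+1}$-formal.*
3. *Over a field of characteristic $p\nmid|G|$, $X_n$ is $A_p$-formal.*

Thus the known partial formality of $C_n(\mathbb C)$, $n\ge4$, is optimal at every prime. The same holds for the moduli spaces $\mathcal M_{0,n}$, $n\ge5$. Part (3) is an application of the method of [CH, DH]. Matei's example shows that its hypothesis cannot be dropped.

For a central hyperplane arrangement $\mathcal A$ in $\mathbb C^d$, a *multiple flat* is a codimension-two subspace lying in at least three of the hyperplanes. Let $\mathcal G(\mathcal A)$ be the bipartite incidence graph of hyperplanes and multiple flats.

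**Theorem C.** *Let $M$ be the complement of $\mathcal A$, and let $\operatorname{char}k=p>0$.*

1. *If $\mathcal G(\mathcal A)$ contains a cycle, then $M$ is not $A_{p+1}$-formal over $k$.*
2. *If $M$ is aspherical or $d\le3$, then $M$ is formal over $k$ if and only if $\mathcal G(\mathcal A)$ is a forest.*

The main new tool is Theorem 3.2. It shows that formality, together with a linear dependence among suitable pencils, produces an exponential: a family of characters $F_v=1+sv+\cdots$ that turns addition into multiplication along some direction. In characteristic $p$ no such family exists beyond order $p-1$.

## 2. Preliminaries

Coefficients are in a field $k$ unless stated otherwise. Spaces are connected and have the homotopy type of finite complexes.

### Expansions

Let $\Gamma=\pi_1X$ and $V=H_1(\Gamma)$. Define the graded algebra $A=A(\Gamma)=T(V)/(\mathcal R)$, where $\mathcal R\subset V\otimes V$ is the annihilator of the kernel of the cup product $V^*\otimes V^*\to H^2(X)$.

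Since $H^2(\Gamma)\to H^2(X)$ is injective, $A$ depends only on $\Gamma$. It is functorial in $\Gamma$. By construction, for every associative $k$-algebra $B$,
$$\operatorname{Hom}_{\rm alg}(A,B)=\{\Theta\in H^1(\Gamma)\otimes B:\ \Theta\cup\Theta=0\}.\tag{1}$$

An *expansion of order $r$* is a homomorphism $\varphi:\Gamma\to(A/A_{>r})^\times$ with
$$\varphi(\gamma)\equiv1+[\gamma]\pmod{A_{\ge2}}.$$
For $r=\infty$ we use the degree completion $\hat A$. This notion and its relation to formality are well known; see [Le, SW] and compare [P]. We prove the implication that we need.

**Lemma 2.1.** *If $X$ is $A_r$-formal, then $\Gamma$ has an expansion of order $r$. If $X$ is formal, then $\Gamma$ has one of order $\infty$. If $\Gamma$ has an expansion of order $r\le\infty$, then so does every retract of $\Gamma$.*

*Proof.* Take an $A_\infty$-quasi-isomorphism $(\iota_j):(H^*(X),m)\to C^*(X)$ such that $\iota_1$ induces the identity and $m_3=\dots=m_r=0$. In the formal case we can take $r=\infty$; see [Ke, §3].

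Let $\theta\in H^1\otimes A_1$ correspond to the identity of $A$ in (1), and put
$$\tau=\sum_{j\ge1}\iota_j(\theta,\dots,\theta).$$
This is a $1$-cochain with values in $A/A_{>r}$. We use the sign convention of the bar construction. Since $m_j(\theta,\dots,\theta)=0$ for $j\le r$, the equations for an $A_\infty$-morphism give $d\tau+\tau\cup\tau=0$.

On a singular triangle with edges $e_{01},e_{12},e_{02}$, this reads
$$1+\tau(e_{02})=(1+\tau(e_{01}))(1+\tau(e_{12})).$$
Hence $1+\tau$ defines a homomorphism on $\pi_1X$. Its linear term is $\gamma\mapsto[\gamma]$.

Finally, if $i:\Gamma'\to\Gamma$ and $q:\Gamma\to\Gamma'$ satisfy $qi=\mathrm{id}$, then $A(q)\varphi i$ is an expansion of $\Gamma'$. ∎

### Meridians

Let $X$ be the complement of a hypersurface in a smooth complex variety $Y$. The map $\pi_1X\to\pi_1Y$ is onto, and its kernel is normally generated by meridians of the components of the hypersurface. For a component $D$, let $D^\circ$ be the set of its points at which the whole hypersurface is smooth.

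**Lemma 2.2.** *Let $\nu\in\pi_1X$ be a meridian of $D$. The image of the centralizer of $\nu$ in $\pi_1(X\cup D^\circ)$ contains a conjugate of the image of $\pi_1D^\circ$.*

*Proof.* A punctured tubular neighbourhood of $D^\circ$ is an oriented punctured-disc bundle. Its fundamental group maps onto $\pi_1D^\circ$, and the meridian is central in it. ∎

### Some formal spaces

**Lemma 2.3.** *Finite products of finite graphs are formal over every commutative ring. The spaces $S^2$ and $\mathbb{RP}^3$, and their products with finite graphs, are formal over every field.*

*Proof.* Use simplicial cochains of an ordered triangulation. For a graph, for $S^2$, and for $\mathbb{RP}^3$ in characteristic different from two, choose cocycles representing a basis of the reduced cohomology. Their products vanish for reasons of dimension, so they define a quasi-isomorphism $H^*\to C^*$.

For $\mathbb{RP}^3$ in characteristic two, $H^*=k[x]/(x^4)$, and any cocycle representing $x$ has zero fourth power.

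For products, the dual of the Eilenberg–Zilber shuffle map is a quasi-isomorphism of dg algebras $C^*(K\times K')\to C^*(K)\otimes C^*(K')$. ∎

## 3. The obstruction in characteristic $p$

Let $L\subset H^1(\Gamma)=\operatorname{Hom}(\Gamma,k)$ be a subspace, with annihilator $L^\perp\subset H_1(\Gamma)$.

**Definition 3.1.** An element $\nu\in\Gamma$ *detects* $L$ if no nonzero element of $L$ vanishes on the centralizer of $\nu$. The subspace $L$ is *rigid* if $\dim L\ge2$, $L\cup L=0$, and $L^\perp$ is spanned by classes of elements that detect $L$.

**Theorem 3.2.** *Let $\operatorname{char}k=p>0$. Suppose that $L_0,\dots,L_m\subset H^1(\Gamma)$ are rigid, that $L_0\cap L_i=0$ for all $i\ge1$, and that*
$$L_0\cap(L_1+\dots+L_m)\ne0.$$
*Then $\Gamma$ has no expansion of order $p+1$.*

*Proof.* Suppose that $\varphi$ is such an expansion. Put $W=L_0+\dots+L_m$. By graded commutativity, $v\cup v=0$ for every $v\in W$, also when $p=2$. Apply (1) to $\Theta=sv$ and compose with $\varphi$. This gives a character
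$$\tilde F_v:\Gamma\to(k[s]/s^{p+2})^\times,\qquad\tilde F_v(\gamma)=1+s\,v(\gamma)+O(s^2).$$
Let $F_v$ be its reduction modulo $s^{p+1}$. Note that $F_0=1$.

*Step 1. If $v\in W$, $l\in L_i$, and $\nu$ detects $L_i$, then $F_{v+l}(\nu)=F_v(\nu)$.*

We may assume $l\ne0$. Choose $u\in L_i$ independent of $l$, and put
$$\Theta=s\begin{pmatrix}v+l&u\\0&v\end{pmatrix}.$$
The upper right entry of $\Theta\cup\Theta$ is $s^2((v+l)\cup u+u\cup v)=s^2\,l\cup u=0$. The diagonal entries vanish too. So we obtain a representation over $k[s]/s^{p+2}$,
$$\rho=\begin{pmatrix}\tilde F_{v+l}&c\\0&\tilde F_v\end{pmatrix},\qquad c(\gamma)=s\,u(\gamma)+O(s^2).$$

Put $\delta=\tilde F_{v+l}-\tilde F_v$, so that $\delta(\gamma)=s\,l(\gamma)+O(s^2)$. If $\gamma$ commutes with $\nu$, then $\rho(\nu)\rho(\gamma)=\rho(\gamma)\rho(\nu)$ gives
$$c(\gamma)\,\delta(\nu)-\delta(\gamma)\,c(\nu)=0.\tag{2}$$

Since $\nu$ detects $L_i$, there are $\gamma_1,\gamma_2$ commuting with $\nu$ for which the vectors $(u(\gamma_j),l(\gamma_j))\in k^2$ are independent. The two equations (2) form a linear system in $\delta(\nu)$ and $c(\nu)$ whose matrix is $s$ times an invertible matrix. Hence $s\,\delta(\nu)=0$ in $k[s]/s^{p+2}$. This proves Step 1.

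*Step 2. If $v\in W$, $l\in L_0$, and $l'\in L_i$ with $i\ge1$, then*
$$F_{v+l'+l}/F_{v+l'}=F_{v+l}/F_v.\tag{3}$$

Consider the character $\Phi=F_{v+l+l'}\,F_v\,F_{v+l}^{-1}\,F_{v+l'}^{-1}$. By Step 1 it is trivial on every element that detects $L_0$, and on every element that detects $L_i$. The classes of these elements span $H_1(\Gamma)$, because
$$L_0^\perp+L_i^\perp=(L_0\cap L_i)^\perp=H_1(\Gamma).$$
If $\Phi\ne1$, the lowest nonzero coefficient of $\Phi-1$ is a nonzero homomorphism $\Gamma\to k$ vanishing on all these classes. This is impossible, so (3) holds.

*Step 3.* Choose $0\ne l\in L_0\cap(L_1+\dots+L_m)$. By repeated use of (3), the ratio $F_{v+l}/F_v$ is unchanged when $v$ is translated by any element of $L_1+\dots+L_m$. In particular it is unchanged when $v$ is translated by $l$.

Therefore $F_{jl}=F_l^{\,j}$ for all integers $j\ge0$. Taking $j=p$ gives
$$1=F_{pl}(\gamma)=F_l(\gamma)^p=1+s^p\,l(\gamma)^p\quad\text{in }k[s]/s^{p+1}$$
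for all $\gamma\in\Gamma$. This contradicts $l\ne0$. ∎

Our rigid subspaces come from maps to curves, as the components of resonance varieties do [DPS]. Let $f:X\to S$ be a map to a sphere with at least three punctures, and put $L=f^*H^1(S)$. Then $L\cup L=0$ and $L^\perp=\ker H_1(f)$. Lemma 2.2 gives the following criterion.

> **(∗)** Suppose that $f$ extends to $X\cup D^\circ\to S$ and that $H^1(S)\to H^1(D^\circ)$ is injective. Then $f^*$ is injective on $H^1(S)$, and the meridians of $D$ detect $L$.

## 4. Arrangements: proof of Theorem C

The meridians $\nu_H$, $H\in\mathcal A$, form a basis of $H_1(M)$. Let $(e_H)$ be the dual basis.

**Part (1).** For a multiple flat $x$, projection from $x$ gives a map $f_x:M\to S_x$. Here $S_x$ is the line $\mathbb P(\mathbb C^d/x)$ with one point removed for each $H\supset x$. We have
$$L_x:=f_x^*H^1(S_x)=\Big\{\sum_{H\supset x}a_He_H:\ \sum a_H=0\Big\}.$$
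Thus $L_x^\perp$ is spanned by the classes $[\nu_H]$ with $H\not\supset x$, together with $\sum_{H\supset x}[\nu_H]$. We check that each is the class of an element detecting $L_x$.

If $H\not\supset x$, the hyperplanes containing $x$ cut out pairwise distinct hyperplanes of $H$. Hence $H^1(S_x)\to H^1(H^\circ)$ is injective, and (∗) applies.

The class $\sum_{H\supset x}[\nu_H]$ is that of a meridian of the exceptional divisor $E$ of the blow-up along $x$. We have $E^\circ=x^\circ\times S_x$, where $x^\circ$ is the complement in $x$ of the other hyperplanes. The map $f_x$ extends to $E^\circ$ as the second projection, so (∗) applies again. Hence $L_x$ is rigid.

Two distinct multiple flats lie in at most one common hyperplane. So $L_x\cap L_y=0$ for $x\ne y$.

Now let $x_0,H_0,x_1,H_1,\dots,x_m,H_m$ be a simple cycle in $\mathcal G(\mathcal A)$, with indices modulo $m+1$. The nonzero classes $e_{H_i}-e_{H_{i-1}}\in L_{x_i}$ sum to zero. Theorem 3.2 and Lemma 2.1 prove (1).

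For $C_4(\mathbb C)$, the dependence is
$$(e_{12}-e_{13})+(e_{14}-e_{12})+(e_{13}-e_{14})=0.$$

**Part (2).** Necessity follows from (1). Suppose that $\mathcal G(\mathcal A)$ is a forest. We may assume $\mathcal A\ne\emptyset$, so that $M\cong\mathbb C^\times\times U$ with $U$ the projectivized complement. If $d\le2$, Lemma 2.3 applies directly.

Fan's theorem [Fa] states that if the incidence graph of lines and multiple points of a line arrangement in $\mathbb P^2$ is a forest, then the fundamental group of the complement is a direct product of free groups. Apply it to a generic plane section of $U$. By the Zariski–Lefschetz theorem, $\pi_1U$ is such a product. So $B=K(\pi_1U,1)$ can be taken to be a product of finite graphs. If $M$ is aspherical, Lemma 2.3 finishes the proof.

If $d=3$, then $U$ is homotopy equivalent to a finite two-dimensional simplicial complex $K$. The classifying map induces isomorphisms $H^i(B)\to H^i(K)$ for $i\le2$. In degree two, injectivity always holds, and surjectivity holds because $H^*(U)$ is generated in degree one [OT].

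Formality of $B$ gives an $A_\infty$-morphism $H^{>0}(B)\to C^*(K,\mathrm{pt})$ inducing this map on cohomology. Its $j$-th component sends $a_1,\dots,a_j$ to degree $1+\sum(|a_i|-1)$. It therefore vanishes as soon as one input has degree at least three. So the morphism factors through the algebra $H^{>0}(B)/H^{\ge3}(B)$, on which it is a quasi-isomorphism. Hence $U$ and $M$ are formal. ∎

## 5. Two points in genus zero

**Proposition 5.1.** *Let $g=0$, $|Z|\ge3$, and $\operatorname{char}k=p>0$. Then $\pi_1X_2$ has no expansion of order $p+1$.*

*Proof.* The set $Z$ contains at least two $G$-orbits. This is clear for $G=1$. A nontrivial finite subgroup of $\mathrm{PGL}_2(\mathbb C)$ has two or three orbits of points with nontrivial stabilizer, and these lie in $Z$.

Choose the coordinate so that $0,\infty\in Z$ lie in different orbits. The subgroup of $G$ fixing both points is a group $\mu_r$, $r\ge1$, acting by multiplication. Write $(z,w)$ for a point of $X_2$, and consider
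$$f=w/z:X_2\to S=\mathbb C^\times\setminus\mu_r.$$
Put
$$L_0=f^*H^1(S),\qquad L_1=z^*H^1(\Sigma),\qquad L_2=w^*H^1(\Sigma).$$

*The subspaces $L_1$ and $L_2$ are rigid.* The space $X_2$ is the complement in $\Sigma\times\mathbb P^1$ of the disjoint sections $w=a$ ($a\in Z$) and $w=h(z)$ ($h\in G$). Their meridians span $L_1^\perp$. Each section projects isomorphically to $\Sigma$, so (∗) applies. The argument for $L_2$ is symmetric.

*The subspace $L_0$ is rigid.* Consider
$$X'=\{(z,w)\in(\mathbb C^\times)^2:w/z\notin\mu_r\}\cong\mathbb C^\times\times S.$$
The space $X_2$ is obtained from $X'$ by removing the curves
$$z=a,\quad w=a\quad(a\in Z\setminus\{0,\infty\}),\qquad w=h(z)\quad(h\in G\setminus\mu_r).$$
So $L_0^\perp$ is spanned by their meridians and by a loop $t\mapsto(\epsilon e^{it},\lambda\epsilon e^{it})$, with $\lambda$ generic and $\epsilon$ small. This last loop is a meridian of the exceptional curve of the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(0,0)$.

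Let $D\cong\mathbb P^1$ be the closure of one of the removed curves, or the exceptional curve. Then $f$ extends to $D^\circ$ with values in $S$. We claim that the rational function $f|_D$ is nonconstant and unramified over $\{0,\infty\}\cup\mu_r$.

On the curves $z=a$ and $w=a$, and on the exceptional curve, it has degree one. On the graph of $h\notin\mu_r$ it equals $h(z)/z$, which has degree one if $h$ fixes $0$ or $\infty$.

Suppose that $h$ fixes neither point. Since $0$ and $\infty$ lie in different orbits, the four points $0$, $\infty$, $h^{-1}(0)$, $h^{-1}(\infty)$ are distinct. So $h(z)/z$ has degree two, with simple zeros and poles. For $\zeta\in\mu_r$, the nontrivial element $\zeta^{-1}h$ has finite order, so it has two distinct fixed points. Both lie in $\mathbb C^\times$, and they form the fibre over $\zeta$. This proves the claim.

It follows that a small loop around any puncture of $S$ lifts to a loop in $D^\circ$. Hence $H^1(S)\to H^1(D^\circ)$ is injective in every characteristic. By (∗), $L_0$ is rigid.

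*The dependence.* On a fibre $\{z=\text{const}\}$ of $X_2$, all classes in $L_1$ vanish. The map $f$ embeds this fibre in $S$ with finite complement, so $L_0$ restricts injectively to it. Thus $L_0\cap L_1=0$, and likewise $L_0\cap L_2=0$.

The winding-number class of $w/z$ is a nonzero element of $L_0$. It is the difference of the winding-number classes of $w$ and $z$, so it lies in $L_1+L_2$. Theorem 3.2 applies. ∎

## 6. Positive genus

The projections $X_n\to X_{n-1}$ are fibre bundles whose fibre is $\Sigma$ minus $n-1$ orbits (Xicoténcatl; see [M1, §2.1]). Put $\Gamma=\pi_1X_n$ and $\Pi=\pi_1\Sigma$. Let $q:\Gamma\to\Pi$ be the surjection induced by the first coordinate.

**Lemma 6.1.** *Suppose $\chi(\Sigma)<0$, and let $\varphi$ be an expansion of $\Gamma$ of order $\infty$. Then $\psi=A(q)\varphi:\Gamma\to\hat A(\Pi)^\times$ is trivial on $\ker q$. In particular, it induces an expansion of $\Pi$.*

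*Proof.* We first check that $A(\Pi)$ has no nonzero homogeneous central element of positive degree. If $Z\ne\emptyset$, it is a free algebra on at least two generators, and this is clear. Otherwise $g\ge2$ and
$$A(\Pi)=k\langle x_1,y_1,\dots,x_g,y_g\rangle\big/\big(\textstyle\sum_i[x_i,y_i]\big).\tag{4}$$
By the diamond lemma, the words not containing $y_gx_g$ form a basis. Multiplication by $x_1$ or $y_1$, on either side, preserves this set of words. A central element, written in this basis, therefore commutes with $x_1$ and $y_1$ in the free algebra. So it is a scalar.

Now suppose that $\psi(\nu)$ commutes with $\psi(\gamma)$ for all $\gamma$ in a subset of $\Gamma$ that maps onto $\Pi$. The lowest nonzero term of $\psi(\nu)-1$ would commute with $A_1(\Pi)$, and so would be central. Hence $\psi(\nu)=1$.

The space $X_n$ is the complement in $Y=\Sigma\times\bar\Sigma^{n-1}$ of the divisors $z_j=a$ ($j\ge2$, $a\in Z$) and $z_j=hz_i$ ($i<j$, $h\in G$). For each such divisor $D$, forgetting $z_j$ identifies $D^\circ$ with $X_{n-1}$. By Lemma 2.2, the centralizer of a meridian of $D$ maps onto $\Pi$.

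So $\psi$ kills all meridians and factors through $\pi_1Y=\Pi\times(\pi_1\bar\Sigma)^{n-1}$. The second factor commutes with the first, so $\psi$ kills it as well. ∎

**Proposition 6.2.** *If $g\ge1$ and $Z\ne\emptyset$, then $\Gamma=\pi_1X_2$ has no expansion of order $\infty$ over any field.*

*Proof.* The group $N=\ker q$ is the fundamental group of the fibre $\Sigma\setminus Gz_1$. The conjugation action of $\Gamma$ on $H_1(N;\mathbb Z)$ fixes the loops around the punctures. It is also trivial on the quotient $H_1(\bar\Sigma;\mathbb Z)$ by these loops, because the second projection extends $N\to H_1(\bar\Sigma;\mathbb Z)$ to $\Gamma$. Therefore
$$(\gamma-1)(\gamma'-1)H_1(N;\mathbb Z)=0\qquad\text{for all }\gamma,\gamma'\in\Gamma.\tag{5}$$

The class of the diagonal in $\bar\Sigma^2$ is $\omega\otimes1+1\otimes\omega+\sum_{i=1}^{2g}a_i\otimes b_i$. Here $\omega$ is the orientation class, and $(a_i)$ and $(b_i)$ are bases of $H^1(\bar\Sigma)$. Put $u_i=z_1^*a_i$ and $\beta_i=z_2^*b_i$. The diagonal class vanishes on $X_2$, and $H^2(\Sigma)=0$. Hence
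$$\sum_iu_i\cup\beta_i=0,\qquad u_1\cup u_i=0.$$

Let $u$ be the row $(u_i)$ and $\beta$ the column $(\beta_i)$. The following matrix, with blocks of sizes $1,1,2g,1$, satisfies $\Theta\cup\Theta=0$:
$$\Theta=\begin{pmatrix}0&u_1&0&0\\0&0&u&0\\0&0&0&\beta\\0&0&0&0\end{pmatrix}.$$
By (1), an expansion gives a block unitriangular representation $\rho$ of $\Gamma$ with superdiagonal blocks $u_1,u,\beta$. Separating the last row and column, write
$$\rho=\begin{pmatrix}\sigma&c\\0&1\end{pmatrix}.$$

The part of $\Theta$ that defines $\sigma$ is pulled back from $\Pi$. By Lemma 6.1, $\sigma$ is trivial on $N$. Hence $c|_N$ is a homomorphism, and $c(\gamma\nu\gamma^{-1})=\sigma(\gamma)c(\nu)$ for $\nu\in N$.

By (5), $(\sigma(\gamma)-1)(\sigma(\gamma')-1)c(\nu)=0$. The first entry of this vector is
$$u_1(\gamma)\sum_iu_i(\gamma')\,\beta_i(\nu).$$
But the $u_i$ are linearly independent, and the $\beta_i$ do not vanish on $N$. So this entry is nonzero for suitable $\gamma,\gamma',\nu$, a contradiction. ∎

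The next proposition is the known non-formality of closed surface groups [P], in the form we need. We include a direct proof.

**Proposition 6.3.** *If $g\ge2$, $Z=\emptyset$, and $\operatorname{char}k=p>0$, then $\Pi$ has no expansion of order $\infty$.*

*Proof.* Let $\mathcal O=k[[x_1,y_1,\dots,x_g,y_g]]$, and let $\Omega$ be the free $\mathcal O$-module on the $dx_i$ and $dy_i$. Embed $\Lambda^2\Omega$ in $\Omega\otimes\Omega$ by $\xi\wedge\eta\mapsto\xi\otimes\eta-\eta\otimes\xi$. Put $\omega=\sum dx_i\wedge dy_i$. Consider the quotient
$$T=\mathcal O\oplus\Omega\oplus(\Omega\otimes\Omega)/\mathcal O\omega$$
of the tensor algebra of $\Omega$ over $\mathcal O$.

By (4), the assignments $x_i\mapsto x_i+dx_i$ and $y_i\mapsto y_i+dy_i$ define a homomorphism $\hat A(\Pi)\to T$. The image of $a$ begins with $\bar a+d\bar a$, where $\bar a\in\mathcal O$ is the abelianization of $a$. The group commutator of units $a,b$ therefore maps to $1+d\log\bar a\wedge d\log\bar b$.

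Suppose that an expansion exists. Write the abelianized images of the standard generators of $\Pi$ as $1+s_i$ and $1+t_i$. Then $s_i,t_i$ are formal coordinates on $\mathcal O$. The surface relation gives
$$\sum_i\frac{ds_i\wedge dt_i}{(1+s_i)(1+t_i)}=h\,\omega\qquad\text{for some }h\in\mathcal O.\tag{6}$$

The left side is closed, so $dh\wedge\omega=0$. Since $g\ge2$, multiplication by $\omega$ is injective on $\Omega$, and so $dh=0$. Thus $h\omega=d(h\sum x_i\,dy_i)$ is exact.

In characteristic $p$, the coefficient of $s_1^{p-1}t_1^{p-1}\,ds_1\wedge dt_1$ in an exact form is zero. On the left side of (6) it is one, a contradiction. ∎

**Proposition 6.4.** *Let $g\ge2$ and $Z=\emptyset$. If $n\ge3$, or if $n=2$ and $G\ne1$, then $X_n$ is not rationally formal.*

*Proof.* We use rational coefficients. By [M2, main result (3)], the Sullivan minimal model of $X_n$ is generated in degree one. Suppose that $X_n$ is formal. Then this model maps onto $H^*(X_n)$, so $H^*(X_n)$ is generated by $H^1(X_n)$.

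There is an exact sequence
$$0\to H^1(\Sigma^n)\to H^1(X_n)\to\bigoplus_{i<j,\ h\in G}\mathbb Q\,[z_j=hz_i]\to H^2(\Sigma^n).$$
We claim that the last map is injective. Under Poincaré duality, the Künneth component of $[z_j=hz_i]$ in $H^1(\Sigma)_i\otimes H^1(\Sigma)_j$ is, up to sign, the action of $h$ on $H^1(\Sigma)$. Divisors belonging to other pairs of indices have no such component.

The Chevalley–Weil formula gives $H^1(\Sigma)\cong\mathbb Q^2\oplus\mathbb Q[G]^{2g'-2}$, where $g'\ge2$ is the genus of $\Sigma/G$. So the elements of $G$ act by linearly independent operators, which proves the claim.

Hence $H^1(X_n)=H^1(\Sigma^n)$, and $H^*(\Sigma^n)\to H^*(X_n)$ is onto. In particular, $H^i(X_n)$ is pure of weight $i$.

The variety $X_{j+1}$ is $X_j\times\Sigma$ minus $j|G|$ disjoint copies of $X_j$. By additivity, the weight polynomial of $X_n$ with compact supports is $\prod_{j=0}^{n-1}(t^2-2gt+1-j|G|)$. Purity and Poincaré duality now give
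$$\sum_i(-1)^ib_i(X_n)\,t^i=\prod_{j=0}^{n-1}\big(1-2gt+(1-j|G|)t^2\big).$$

The right side has degree $2n$ if $G\ne1$, and degree $2n-1$ if $G=1$. Under our hypotheses this degree exceeds $n+1$. But $X_n$ is obtained from $\Sigma$ by $n-1$ fibrations whose fibres are homotopy equivalent to graphs. So $b_i(X_n)=0$ for $i>n+1$, a contradiction. ∎

## 7. Proof of Theorem A

We use three standard reductions.

**(a)** If $Z\ne\emptyset$, then $X_{n+1}\to X_n$ has a section, as in [M1, §5]. Choose a short unit-speed geodesic $c:[0,\epsilon]\to\bar\Sigma$ meeting $Z$ exactly in $c(0)$. Add to the configuration the point $c(t)$, where
$$t=\min\Big(\epsilon,\ \tfrac12\min_{i,h}\operatorname{dist}(c(0),hz_i)\Big).$$
Consequently $\pi_1X_2$ is a retract of $\pi_1X_n$ for $n\ge2$.

**(b)** If $\Sigma$ is $\mathbb C$, $\mathbb C^\times$, or an elliptic curve, freeness forces $G$ to be a finite subgroup of the group $\Sigma$, acting by translation. Translating $z_1$ to the identity gives
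$$X_n(\Sigma,G)\cong\Sigma\times X_{n-1}(\Sigma\setminus G,G),$$
where $X_0$ is a point.

**(c)** If $\Sigma=\mathbb P^1$, then $G=1$ and $X_1\simeq X_2\simeq S^2$. For $n\ge3$,
$$X_n\simeq\mathbb{RP}^3\times C_{n-3}(\mathbb P^1\setminus\{0,1,\infty\});$$
see [M1, §4.2].

### The formal cases

Suppose that $n\le\chi(\Sigma)+2$, or that $n=1$ and $Z\ne\emptyset$. If $\Sigma\ne\mathbb P^1$, then $X_n$ is homotopy equivalent to a product of graphs, by (b). If $\Sigma=\mathbb P^1$, then $n\le4$, and (c) gives one of the other spaces in Lemma 2.3. So $X_n$ is formal over every field.

In characteristic zero, the case $g=0$ is the theorem of [M1], and closed surfaces are formal since they are compact Kähler. The case of two points on a closed torus was treated above.

It remains to treat $C_2(\Sigma)$ for closed $\Sigma$. Put $H=H^*(\Sigma;\mathbb Q)$. Kriz's model [Kr] is $(H\otimes H)\oplus He$, where $de=\Delta$ is the diagonal class. The map $a\mapsto(a\otimes1)\Delta$ is injective on $H$. So the projection of the model onto $(H\otimes H)/(\Delta)$ is a quasi-isomorphism, and $C_2(\Sigma)$ is formal.

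### The non-formal cases

*Genus zero.* Let $\operatorname{char}k=p$, $n\ge2$, and $n+|Z|\ge5$. By (a), (b) and (c), $\pi_1X_n$ retracts onto a group $\pi_1X_2(\Sigma',G)$, where $\Sigma'$ is a sphere with at least three punctures. By Proposition 5.1 and Lemma 2.1, $X_n$ is not $A_{p+1}$-formal.

*Punctured surfaces of positive genus, $n\ge2$.* By (a), Proposition 6.2 and Lemma 2.1, $X_n$ is not formal over any field.

*The closed torus, $n\ge3$.* By (b) and (a), $\pi_1X_n$ retracts onto a group covered by Proposition 6.2. So $X_n$ is not formal over any field.

*Closed surfaces of genus at least two.* In positive characteristic, Lemmas 2.1 and 6.1 and Proposition 6.3 show that $X_n$ is not formal for any $n\ge1$. In characteristic zero, Proposition 6.4 covers all cases not listed in Theorem A(2).

These cases exhaust the complements of the two lists. ∎

## 8. Proof of Theorem B

If $n=1$ or $n+|Z|\le4$, then $X_n$ is homotopy equivalent to a product of graphs, and Lemma 2.3 applies. Assume from now on that neither condition holds. Part (2) was proved in Section 7.

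**Part (1).** Replace $X_n$ by a finite simplicial complex $K$. If $R$ is a $\mathbb Q$-algebra, formality follows from [M1] by extension of scalars.

Otherwise some prime $p$ is not invertible in $R$, so $R$ has a residue field $k$ of characteristic $p$. Suppose that $X_n$ is formal over $R$. Then there is a cofibrant dg $R$-algebra $P$ with quasi-isomorphisms
$$C^*(K;R)\longleftarrow P\longrightarrow H^*(K;R).$$

The underlying complex of $P$ is cofibrant [SS, Theorem 4.1]. The two outer complexes are bounded and free, since $H^*(X_n;\mathbb Z)$ is free [M1]. So both maps remain quasi-isomorphisms after applying $-\otimes_Rk$. This makes $X_n$ formal over $k$, contradicting (2).

**Part (3).** We follow [CH, DH]. The statement is empty for $p=2$, so let $p$ be odd and prime to $|G|$. It suffices to work over $\mathbb F_p$.

Put $F=\mathbb Q(\mu_{4|G|})$. The preimage of $G$ in $\mathrm{SL}_2(\mathbb C)$ has order $2|G|$. By Brauer's theorem on splitting fields, we may conjugate it into $\mathrm{GL}_2(F)$. Its eigenvalues lie in $F$, so all points with nontrivial stabilizer are $F$-rational.

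Since $F$ is dense in $\mathbb C$, an equivariant homeomorphism moves the free orbits in $Z$ to nearby $F$-rational orbits. So we may assume that $X_n$, and every component of its complement in $(\mathbb P^1)^n$, is defined over $F$.

The étale cochain algebra of $X_n$ over $\bar F$ is quasi-isomorphic to $C^*(X_n;\mathbb F_p)$ and carries an action of $\operatorname{Gal}(\bar F/F)$; see [CH, §3]. Its first cohomology is spanned by Kummer classes of units defined over $F$. The Galois group therefore acts on it by the inverse of the mod $p$ cyclotomic character.

This character is onto $\mathbb F_p^\times$, because $p\nmid4|G|$. The cohomology is generated in degree one [M1]. Hence the cochain algebra has an automorphism acting on each $H^i$ by $\alpha^i$, where $\alpha$ has order $p-1$.

The main theorem of [DH] now applies. We recall its argument to fix the indexing. Transfer the automorphism to an $A_\infty$-automorphism $(\sigma_j)$ of a minimal model. Conjugating by the coalgebra automorphism with components $\mathrm{id}$ and $h_j$ leaves the components below arity $j$ unchanged. It changes $\sigma_j$ by
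$$h_j\sigma_1^{\otimes j}-\sigma_1h_j=(1-\alpha^{1-j})\,h_j\sigma_1^{\otimes j}.$$
Transporting the $A_\infty$-structure along these conjugations, we can arrange successively that $\sigma_2=\dots=\sigma_{p-1}=0$.

For $3\le j\le p$, the morphism equation in arity $j$ then reads $\sigma_1m_j=m_j\sigma_1^{\otimes j}$. Since $m_j$ has degree $2-j$ and $\alpha^{2-j}\ne1$, it follows that $m_j=0$. ∎

## References

[Be] R. Bezrukavnikov, *Koszul DG-algebras arising from configuration spaces*, Geom. Funct. Anal. 4 (1994).

[CH] J. Cirici and G. Horel, *Étale cohomology, purity and formality with torsion coefficients*, arXiv:1806.03006.

[DH] G. C. Drummond-Cole and G. Horel, *Homotopy transfer and formality*, arXiv:1906.03475.

[DPS] A. Dimca, Ş. Papadima and A. I. Suciu, *Topology and geometry of cohomology jump loci*, Duke Math. J. 148 (2009).

[Fa] K.-M. Fan, *Direct product of free groups as the fundamental group of the complement of a union of lines*, Michigan Math. J. 44 (1997).

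[Ke] B. Keller, *Introduction to A-infinity algebras and modules*, Homology Homotopy Appl. 3 (2001).

[Kr] I. Kriz, *On the rational homotopy type of configuration spaces*, Ann. of Math. 139 (1994).

[Le] P. Lee, *The pure virtual braid group is quadratic*, arXiv:1110.2356.

[M1] M. Maassarani, *Algebraic invariants of orbit configuration spaces in genus zero associated to finite groups*, arXiv:2007.01352.

[M2] M. Maassarani, *On models of orbit configuration spaces of surfaces*, arXiv:2010.12336.

[Ma] D. Matei, *Massey products of complex hypersurface complements*, Adv. Stud. Pure Math. 43 (2006).

[OT] P. Orlik and H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[P] *On the completed group algebra and formality for pro-$p$ groups*, preprint, arXiv:2612.15091.

[Sa] P. Salvatore, *Non-formality of planar configuration spaces in characteristic two*, arXiv:1701.06816.

[Sh] B. Saleh, *Noncommutative formality implies commutative and Lie formality*, Algebr. Geom. Topol. 17 (2017).

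[SS] S. Schwede and B. Shipley, *Algebras and modules in monoidal model categories*, Proc. London Math. Soc. 80 (2000).

[SW] A. I. Suciu and H. Wang, *Taylor expansions of groups and filtered-formality*, arXiv:1905.10355.
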